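\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Online bin packing with cardinality constraints: below the ratio 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bin packing with cardinality constraints, a bin may hold at most $k$ items, of total size at most $1$. The best absolute competitive ratio is $2$ for every $k\geq 4$, and for $k\geq 7$ no smaller upper bound was known on the best asymptotic competitive ratio $R_k$. We prove that $R_k\leq 2-\frac{3}{4k^2}$ for every $k\geq 3$. We also find the exact rate at which $R_k$ approaches $2$. A new lower bound and a matching algorithm show that $R_k=2-\frac{2\sqrt2-2+o(1)}{k}$.
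\end{abstract}

\section{Introduction}
An instance of bin packing with cardinality constraints consists of an integer $k\geq2$ and a sequence of items with sizes in $(0,1]$. The items must be partitioned into as few bins as possible, where each bin has at most $k$ items and total size at most $1$. An online algorithm assigns each item to a bin before it sees the next one.

We write $ALG$ and $OPT$ for the numbers of bins used by an algorithm and by an optimal solution. The absolute competitive ratio is the supremum of $ALG/OPT$ over all inputs. The asymptotic competitive ratio is the limit, as $n\to\infty$, of this supremum over inputs with $OPT\geq n$. Let $R_k$ be the infimum of the asymptotic competitive ratios of deterministic online algorithms.

The problem goes back to Krause, Shen and Schwetman \cite{KSS}. Babel et al.\ \cite{BCKK} proved $R_k\leq2$ for all $k$, with better bounds for $k=2,3$. Epstein \cite{E} obtained the upper bounds $1.75$, $1.86842$, $1.93719$ and $1.99306$ for $k=3,4,5,6$. D\'osa and Epstein \cite{DE} (see also \cite{BDE}) showed that $2$ can be achieved as an absolute ratio, and that this is optimal for every $k\geq4$. They also found the asymptotic ratio of First Fit, which exceeds $2$ for $k\geq 5$. Balogh et al.\ \cite{resolved} proved that $R_k$ tends to $2$. Their lower bound for general $k$ is $2-\frac2k+O(k^{-2})$, and they give sharper values for small $k$. Recently, the same authors improved the bounds for $k=3$ and the lower bounds for other small $k$ \cite{more}. To our knowledge, it has remained open whether $R_k<2$ for even one value $k\geq7$.

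We show that $R_k<2$ for all $k$, and we determine the second-order term:
\[
R_k\leq 2-\frac{3}{4k^2}\quad(k\geq3),\qquad\qquad R_k=2-\frac{2\sqrt2-2+o(1)}{k}\quad(k\to\infty).
\]
Thus, the tight absolute bound of \cite{DE} is not tight in the asymptotic sense for any $k$. The first inequality improves the known upper bound for every $k\geq6$. The second statement improves both the upper and the lower bound for all sufficiently large $k$ (see Table~\ref{tab}). We do not determine $R_k$ for any individual $k$, and we do not estimate how large $k$ must be for the second algorithm to beat the first. The absolute ratio for $k=3$, which \cite{DE} places in $[\frac74,\frac{11}6]$, is not addressed here.

Several of our tools come from earlier work. The adaptive choice of sizes and the first input of Section~\ref{lb} are from \cite{resolved}. An adaptive batch near a unit fraction, followed by complementary items, appears in \cite{classic}. Bins with $k-1$ items that wait for one more item are used in \cite{BCKK,DE}. Harmonic types are due to Lee and Lee \cite{LL}. Setting aside a fixed fraction of each type, and choosing weights according to what remains unmatched, follows \cite{RBLL,S,E,AH}.

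Section~\ref{lb} contains the lower bound. Section~\ref{all} presents the algorithm for all $k\geq 3$, and Section~\ref{large} presents the algorithm for large $k$. Throughout, $c=2\sqrt2-2\approx0.828$ and $\delta=1-c=(\sqrt2-1)^2$.

\begin{table}[h]
\[
\begin{array}{|l|c|c|}\hline
&\mbox{previous}&\mbox{new}\\\hline
\mbox{upper bound, }k=6&1.99306\ \cite{E}&1.97917\\
\mbox{upper bound, }k=7&2\ \cite{BCKK}&1.98470\\
\mbox{upper bound, }k=8&2\ \cite{BCKK}&1.98829\\\hline
\mbox{upper bound, }k\to\infty&2\ \cite{BCKK}&2-(c-o(1))/k\\
\mbox{lower bound, }k\to\infty&2-(2+o(1))/k\ \cite{resolved}&2-(c+o(1))/k\\\hline
\end{array}
\]
\caption{\label{tab}Bounds on $R_k$.}
\end{table}

\section{A lower bound}\label{lb}
We use the following device of \cite{resolved}, and include its short proof.

\begin{lemma}\label{adapt}
Let $n\geq1$ and $q\geq2$ be integers, let $e>0$, and let $e'=eq^{-2^{n+1}}$. One can announce $n$ numbers in $[e',e]$, each of which is labeled high or low by an opponent before the next is announced, such that the following holds. There is a threshold $e^*\in[e',e]$ such that all low numbers are at most $e^*$ and all high numbers exceed $qe^*$.
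\end{lemma}
\begin{proof}
Start with $l=0$ and $r=2^{n+1}$. Announce $eq^{-m}$, where $m=(l+r)/2$. Set $l=m$ if the label is high, and $r=m$ otherwise. At the end $r-l=2$, and $e^*=eq^{-r}$ is as required.
\end{proof}

Let $k$ be large, and consider a deterministic algorithm of asymptotic ratio $2-\lambda/k$, where $\lambda\geq0$. Our inputs have optimal costs $\Theta(N)$. We take $N$ so large that rounding errors are $O(N/k^2)$ and $ALG\leq(2-\lambda/k)OPT+N/k^2$ for all of them. In this section the constants in $O(\cdot)$ are absolute. Let
\[
u=\sqrt2-1,\qquad j=\lfloor k^{1/3}\rfloor,\qquad M=\Big\lceil\frac{(k-1)N}{k-j-1}\Big\rceil=N(1+O(j/k)).
\]
Let $e_0$ be the value $e'$ of Lemma~\ref{adapt} for $n=jM$, $q=(j+1)^2$ and $e=k^{-2}$.

\subsection{The first two phases}
The first phase has $(k-1)N$ items. Their sizes are given by Lemma~\ref{adapt} with $q=k$ and $e=e_0/k$, where an item is high if it is packed into an empty bin. Let $e_1$ be the threshold. The bins opened in this phase are called \emph{old}. Write their number as $Z=(1+d/k)N$. They have $(1+d)N$ free slots, so $d\geq-1$.

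The \emph{blocking items} are $\lceil N-Z/(k-1)\rceil$ items of size $1-ke_1$. An offline solution can pack all $(k-1)N-Z$ low items with them. None of them fits into an old bin.

\begin{claim}\label{c1}
We have $d=O(1)$, $\lambda=O(1)$, and $\lambda\leq1-d+O(1/k)$.
\end{claim}
\begin{proof}
Present the blocking items after the first phase. Then $ALG\geq N+Z\frac{k-2}{k-1}$. Packing the high items $k$ per bin gives $OPT\leq N+2$. Hence $(1+\frac dk)\frac{k-2}{k-1}\leq1-\frac\lambda k+O(k^{-2})$. As $d\geq-1$ and $\lambda\geq0$, the claim follows.
\end{proof}

The second phase has $\lfloor uN\rfloor$ items of size $1/(g+\frac12)$, where $g=\lfloor uk/(1+u)\rfloor$. A bin can hold $g$ of them together with $k-g$ first phase items, but it cannot hold $g+1$ of them. Let $aN$ be the number of second phase items that the algorithm packs into old bins.

\begin{claim}\label{c2}
We have $\lambda\leq u-d+a(1+1/u)+O(1/k)$.
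\end{claim}
\begin{proof}
Present the blocking items after the second phase. There are $N-N/k+O(N/k^2)$ of them, and the algorithm opens a new bin for each. Therefore
\[
ALG\geq Z+N-\frac Nk+\frac{(u-a)N}{g}-O\Big(\frac N{k^2}\Big)=2N+\frac Nk\Big(d+u-a-\frac au\Big)-O\Big(\frac N{k^2}\Big).
\]
Offline, the second phase items fit into $(1+u)N/k+O(N/k^2)$ bins. Since $(k-g)/g\geq1/u$, these bins can also take all but $O(N/k)$ of the high items. Thus $OPT\leq N+uN/k+O(N/k^2)$. It follows that $d+u-a-a/u\leq2u-\lambda+O(1/k)$.
\end{proof}

\subsection{The third phase}
We now show that the algorithm must keep almost $N$ free slots in its old bins.

\begin{claim}\label{c3}
We have $a\leq d+O(k^{-1/3})$.
\end{claim}
\begin{proof}
After the second phase, the old bins have $F=(1+d-a)N$ free slots. Instead of the blocking items, present $jM$ items of sizes $\frac1{j+1}+x$. The numbers $x$ are given by Lemma~\ref{adapt} with $q=(j+1)^2$ and $e=k^{-2}$. An item is high if it is the first item of this phase in a bin that is not old. Let $H$ be the number of these high items, and let $e_2\geq e_0$ be the threshold. Finish the phase with $M'=M-\lfloor H/j\rfloor$ \emph{late} items of size $\frac1{j+1}-(j+1)e_2$.

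Offline, pack the high items of this phase $j$ per bin, and pack its low items $j$ per bin together with one late item. This uses between $M$ and $M+1$ bins. Each has free space at least $e_0$ and at least $k-j-1$ free slots, so all first phase items can be added. The second phase items need $O(N/k)$ further bins. Thus $OPT\leq N(1+O(j/k))$. If the algorithm ends with $S$ bins that are not old, then $Z+S\leq 2\,OPT+N/k^2$, and so $H\leq S\leq N(1+O(j/k))$.

Consider a bin that is not old. If it has a high item of this phase, then it has at most $j$ items of this phase, because $(j+1)^2e_2>j(j+1)e_2$. Otherwise all its items of this phase are late, and there are at most $j+1$ of them. Counting the items of the phase gives $jM+M'\leq F+jS+M'/(j+1)$. Hence
\[
F\geq\frac{j}{j+1}M'-j(S-M)\geq N\big(1-O(1/j)-O(j^2/k)\big)=N\big(1-O(k^{-1/3})\big).\qedhere
\]
\end{proof}

By Claims~\ref{c1}--\ref{c3}, $\lambda\leq\min\{1-d,\ u+d/u\}+O(k^{-1/3})$. If $d\geq u^2$, the first term is at most $1-u^2=2u$. Otherwise, the second term is at most $2u$. Since $2u=c$, we have proved the following.

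\begin{theorem}\label{lower}
$R_k\geq2-c/k-O(k^{-4/3})$.
\end{theorem}

\section{An algorithm for all $\boldsymbol{k\geq3}$}\label{all}
An item is \emph{tiny} if its size is at most $\frac1k$, \emph{medium} if its size is in $(\frac1k,\frac12]$, and \emph{large} otherwise. All large items and some medium items will be \emph{guests}, which we try to pack together with tiny items. The \emph{room} of a guest is $1$ minus its size.

To \emph{select a fraction $\varphi$} of a sequence means to select its $i$th element whenever $\lfloor i\varphi\rfloor>\lfloor(i-1)\varphi\rfloor$. Among any $n$ consecutive elements, the number selected differs from $n\varphi$ by at most $1$. A quantity is \emph{bounded} if it is at most a constant that may depend on $k$ and on the parameters of the algorithm, but not on the input.

\subsection{Packing medium items}
A medium item has \emph{type} $h$ if its size is in $(\frac1{h+1},\frac1h]$, so $2\leq h\leq k-1$. \emph{Procedure M} selects a fraction $g_h=\max\{0,\frac1{h+1}-\frac h{2k}\}$ of the items of type $h$ as guests. It packs the others $h$ per bin into bins of their own. If a bin costs $1$ and a guest costs $\pi$, then the average cost of an item of type $h$ is
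\[
\mu_h(\pi)=\frac{1-g_h}h+\pi g_h .
\]

\begin{lemma}\label{med}
For $0\leq\pi\leq1$ we have $\mu_h(\pi)\leq\frac{1+\pi}{h+1}+\frac{1-2\pi}{2k}$.
\end{lemma}
\begin{proof}
If $g_h>0$, then $\mu_h(\pi)=\frac{1+\pi}{h+1}+\frac{1-\pi h}{2k}$, and $h\geq2$. Otherwise $\mu_h(\pi)=\frac1h$, and it suffices to check $\pi=0$ and $\pi=1$. The first case follows from $h(h+1)\geq2k$. The second follows from $\frac{h-1}{h(h+1)}\geq\frac1{2k}$, which holds because $2\leq h\leq k-1$.
\end{proof}

\subsection{The algorithm and its analysis}
Let $\zeta=\frac3{4k}$, and let $\eta>0$ be such that $\frac1{k\eta}$ is an integer. Medium items are handled by Procedure M. The size $x$ of a tiny item is rounded up to a multiple $\bar x$ of $\eta$. Items with the same $\bar x$ form a \emph{class}, whose \emph{level} is $(k-1)\bar x$.

A fraction $\zeta$ of each class is selected and packed $k$ per bin. The other items of the class form consecutive groups of $k-1$ items. A group and a guest are compatible if the level of the class is at most the room of the guest. A new group is started in a bin holding only a compatible guest, if there is one, and otherwise in a new bin. A guest joins a compatible group that has no guest, if there is one, and otherwise it opens a new bin.

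Let $\theta$ be the largest room of a guest that is alone at termination, or $0$ if there is none. Every group of level at most $\theta$ then has a guest. Let
\[
\pi=\min\Big\{1,\frac\theta{1-\theta}\Big\},\qquad\alpha=\frac\zeta k+\frac{(1-\zeta)(1-\pi)}{k-1}\geq\frac{1-\pi}k,\qquad\beta=(1-\zeta)(1+\pi).
\]
Note that $\pi\leq(1+\pi)\theta$, with equality if $\pi<1$. A large item has weight $1$ if its room is at most $\theta$, and weight $\pi$ otherwise. An item of type $h$ has weight $\mu_h(\pi)$. A tiny item has weight $\alpha$ if its level is at most $\theta$, and weight $\alpha+\frac{(1-\zeta)\pi}{k-1}$ otherwise.

\begin{lemma}
Every bin of $OPT$ has weight at most $2-\zeta/k+2k\eta$.
\end{lemma}
\begin{proof}
A tiny item weighs at most $\alpha+\beta\bar x$. Replacing $\bar x$ by $x$ in all these bounds changes their sum by at most $2k\eta$, and we omit this term. By Lemma~\ref{med}, an item of type $h$ and size $x$ weighs at most $\alpha+\beta x-D$, where
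\[
D=\alpha-\frac{1-2\pi}{2k}-\frac{\zeta(1+\pi)}3\geq\frac1{2k}-\frac{2\zeta}3=0 .
\]
We also have $(k-1)\alpha=\zeta-\zeta/k+(1-\zeta)(1-\pi)$.

If the bin has a large item of weight $1>\pi$, then it weighs at most $1+(k-1)\alpha+\beta\theta=2-\zeta/k$. If it has a large item of weight $\pi$, then it weighs at most $\pi+(k-1)\alpha+\beta/2$. This expression increases with $\pi$, and equals $2-\zeta/k$ for $\pi=1$.

Assume that there is no large item. Tiny items weigh at most $\frac1{k-1}$ and medium items weigh at most $\frac23$, so a bin with at most one medium item weighs at most $\frac53$. A bin with at least two medium items weighs at most $k\alpha+\beta-2D=2-\zeta/k-(2D-\alpha+\zeta)$. Finally,
\[
2D-\alpha+\zeta=\alpha-\frac{1-2\pi}k+\frac{\zeta(1-2\pi)}3\geq\frac\pi k-\frac{2\zeta\pi}3\geq0.\qedhere
\]
\end{proof}

\begin{lemma}
The total weight is at least $ALG$ minus a bounded amount.
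\end{lemma}
\begin{proof}
We ignore bounded errors, including the last bin of each kind for every type and class. The medium items pay $1$ for each bin of Procedure M and $\pi$ for each medium guest. The terms $\zeta/k$ pay for the bins with $k$ tiny items. After this, every group has weight $1$ if its level exceeds $\theta$. Otherwise it has weight $1-\pi$, and it has a guest, which carries at least $\pi$. A guest that is alone has room at most $\theta$. If it is large, its weight is $1$. If it is medium, then $\theta\geq\frac12$ and $\pi=1$.
\end{proof}

Since $\eta$ can be arbitrarily small, we obtain the following.

\begin{theorem}\label{every}
$R_k\leq2-\frac3{4k^2}$ for every $k\geq3$.
\end{theorem}

\section{An algorithm for large $\boldsymbol{k}$}\label{large}
Fix an integer $I\geq100$, and let $\eps=1/I$ and $K=2^{I+1}$. In this section $k$ is sufficiently large in terms of $I$. The terms $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$. They may depend on $I$, but not on the input.

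The design follows the lower bound. Almost every bin of tiny items keeps one slot for a guest, and about $\delta$ further slots per bin are collected in \emph{spare bins} for medium items. Tiny items of rare sizes are packed together. If such a bin cannot accept a large item, then it usually contains a single item that does not fit with that large item in any solution. Frequent sizes do not have this property. They are packed separately, and a few partly filled bins, called \emph{probes}, provide the gain for them.

\subsection{The algorithm}
The size $x$ of a tiny item is now rounded up to the nearest number $\bar x=k^{-1}(1+k^{-2})^{-i}$, where $i\geq0$ is an integer. Classes and their levels $y=(k-1)\bar x$ are defined as before. A class is \emph{coarse} if $y\geq2k^{-1/2}$. An item is \emph{dust} if $\bar x\leq k^{-4}$. Let $\tau=k^{-3}$, so that $k$ dust items have total size at most $\tau$. Let $A=\lfloor\eps k\rfloor$ and $P=\lceil A/\delta\rceil$.

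\paragraph{Guests.} A guest is packed into any bin that accepts it (as defined below) and has no guest. If there is none, it opens a \emph{waiting} bin. We write $\rho$ for the room of a guest. A waiting bin is \emph{usable} unless it contains a tiny item and $\rho\geq1/k$.

\paragraph{Tiny items.} A tiny item of level $y$ is handled by the first applicable step.
\begin{enumerate}
\item If some waiting bin has $\rho\geq y$, pack the item into such a bin, preferring one that already has tiny items. A bin that reaches $k$ items stops waiting.
\item If the item is dust and some complete block (defined below) has fewer than $k$ items, pack it there.
\item If the item is dust and this step has handled fewer than $k^4$ items of its class, append it to the \emph{mixed sequence}.
\item Append the item to the sequence of its class.
\end{enumerate}
Each sequence fills bins one after another, in repeated \emph{rounds}.

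A round of the mixed sequence consists of $P$ \emph{hosts} with $k-1$ items each, and one \emph{spare bin} with $k-A$ items. Once it has its $k-1$ items, a mixed host accepts any guest whose room is at least their total rounded size.

A round of a class consists of $Ik$ hosts with $k-1$ items each and, for $i=1,\ldots,I$, of $2^i$ \emph{probes of order $i$} with $m_i=\lfloor(k-1)/2^i\rfloor$ items each. A coarse class has $\lfloor k^{1/4}\rfloor$ additional probes of order $1$ in each round. From the moment it is opened, a host of the class accepts guests with $\rho\geq y$, and a probe of order $i$ accepts guests with $y/2^i\leq\rho<y$.

There is one exception to opening a new bin. Suppose that an item is about to open a probe of order $i$, and some usable waiting bin has $\rho\geq y/2^i$. Then that bin stops waiting and becomes the probe, and it is filled up to $m_i$ tiny items. If it already has at least $m_i$, the item proceeds to the next bin of its sequence. Since Step 1 did not apply, we have $\rho<y$. So the tiny items already in the bin are smaller than $\bar x$, and the packing is feasible.

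\paragraph{Medium items.} Besides its type $h$, a medium item has a \emph{shifted type} $j$, defined by $\frac{1-\tau}{j+1}<x\leq\frac{1-\tau}j$. Thus $1\leq j\leq k-1$. For each pair $(h,j)$, a fraction $\eps$ of the items is selected and given to Procedure M. The other items are \emph{main} items.

A fraction $\varphi_j=\max\{0,1-2j/k\}$ of the main items of shifted type $j$ is selected and colored red. A spare bin is \emph{available} from the moment it is opened, for as long as it has fewer than $A$ red items and their total size is at most $\frac14$. A red item is packed into an available spare bin if there is one. Among all remaining main items of shifted type $j$, every $(j+1)$st item is a guest, and the others are packed $j$ per bin into \emph{blocks}. A block is complete when it has $j$ medium items. Blocks have free space at least $\tau$ for dust, and spare bins have total size at most $\frac34+\tau$, so these bins are feasible too.

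\subsection{The final packing and the weights}
Fix an input. Let $\theta$ be the largest room in a usable waiting bin at termination. If there is no such bin, or if this room is less than half the smallest item size, let $\theta$ be half the smallest item size.

\begin{lemma}\label{thr}
The following hold at termination.
\begin{enumerate}
\item[(a)] Every host of a class with $y\leq\theta$ has a guest. So does every probe of order $i$ of a class with $y/2^i\leq\theta<y$.
\item[(b)] Every mixed host with $k-1$ tiny items and no guest has an item of level above $\theta$.
\item[(c)] The number of waiting bins that are not usable is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\theta$ is half the smallest size, then $y/2^I>\theta$ for every tiny item, so (a) and (b) are trivial. Otherwise, some guest $G$ of room $\theta$ has been in a usable waiting bin ever since it arrived. After its arrival, all tiny items of level at most $\theta$ are handled by Step 1.

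A bin as in (a) that existed and had no guest when $G$ arrived would have accepted $G$. After that time, no such host is opened, and every such probe is made from a waiting bin. This proves (a).

A host as in (b) that had its $k-1$ items when $G$ arrived has total rounded size above $\theta$, so one of its items has level above $\theta$. Otherwise its last item arrived after $G$, and this item has level above $\theta$.

By the preference in Step 1, two waiting bins with tiny items cannot admit exactly the same classes in that step. Only a bounded number of classes have levels above $1/k$, and (c) follows.
\end{proof}

Call a tiny item \emph{high} if $\bar x>2\theta$. Its actual size then exceeds $\theta$. We \emph{discard} the following bins from the analysis: waiting bins that are not usable, unfinished rounds, and mixed rounds containing an item of level above $\theta$ that is not high.

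Items of the last kind belong to a bounded number of classes, each having at most $k^4$ items in the mixed sequence. The number of classes that are not dust is also bounded. A dust class that reaches Step 4 has at least $k^4$ items, the input has at most $k\cdot OPT$ items, and a round has $O(k)$ bins. Hence we discard $O(k^{-2})OPT$ bins, plus a bounded number.

Let $c'=c-3\eps$, and define
\[
\pi=\min\Big\{1,\frac{\theta+(K+c')/k}{1-\theta}\Big\},\qquad\alpha=\frac{1-\pi+K/k}{k-1},\qquad\rho^*=\min\{2^I\theta,\ \theta+k^{-1/2}\}.
\]
Then $\pi\geq K/k$, and
\begin{equation}\label{key}
(k-1)\alpha+(1+\pi)\theta\geq1-c'/k,\quad\mbox{with equality if }\pi<1.
\end{equation}
In particular, if $\theta<\tau$, then $\pi=O(1/k)$ and $(k-1)\alpha=1-c'/k-O(k^{-3})$, so $\alpha\geq1/k$.

The weights are as follows.
\begin{itemize}
\item A large item has weight $1$ if $\rho\leq\theta$, weight $\max\{\pi,1-k^{-1/3}\}$ if $\theta<\rho\leq\rho^*$, and weight $\pi$ otherwise.
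\item A medium item has weight $\eps\mu_h(\pi)+(1-\eps)\big[\frac{1+\pi}{j+1}+\frac{1-\pi}k\big]$.
\item A tiny item has weight $\alpha+(1+\pi)\bar x+e-s$. Here $e=\frac{3\eps}{k(k-1)}\min\{y/\theta,2^I\}$, while $s=\frac\eps3k^{-7/4}$ for coarse classes and $s=0$ for the others.
\end{itemize}
The input is \emph{special} if $\theta<\tau$ and some spare bin is available at termination. Otherwise it is \emph{regular}. For special inputs we make two changes. High items have weight $(2-2\eps)/k$, and the expression in square brackets is replaced by $\frac\pi{j+1}+\frac2k$. In all cases, every tiny item weighs at least $\alpha$.

\subsection{The bins of an optimal solution}
We need a standard fact about unit fractions.

\begin{claim}\label{gap}
For every real $b>0$ and integer $n\geq0$ there is $\gamma>0$ such that every sum of at most $n$ unit fractions that is below $b$ is at most $b-\gamma$.
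\end{claim}
\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. If all terms are below $b/(2n)$, the sum is at most $b/2$. Otherwise it contains one of the finitely many unit fractions $f\in[b/(2n),b)$, and we apply the induction hypothesis to $b-f$.
\end{proof}

\begin{lemma}\label{opt}
Every bin of $OPT$ has weight at most $2-(c-6\eps-o(1))/k$.
\end{lemma}
\begin{proof}
Assume first that the input is regular. Let the bin have $q$ items that are not large, of total size $v$. By Lemma~\ref{med} and $\alpha\geq(1-\pi)/k$, their weight is at most
\[
q\alpha+(1+\pi)v+E-\Delta+O(k^{-2}),
\]
where
\[
E=\sum_{\rm tiny}e,\qquad\Delta=\sum_{\rm tiny}s+\eps\sum_{\rm medium}\Big(\frac1{2k}+x-\frac1{h+1}\Big)\geq0.
\]
The error term accounts for the rounding and for $\tau$. We always have $E=O(1/k)$. If $v\leq\theta$, then $e\leq3\eps\bar x/(k\theta)$ gives $E\leq3\eps/k+O(k^{-2})$.

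\smallskip\noindent{\bf Case 1.} The bin has a large item of weight $1>\pi$. Then $v\leq\theta$. By \eqref{key}, the weight is at most $2-(c'-3\eps)/k+O(k^{-2})$, as required.

\smallskip\noindent{\bf Case 2.} The bin has a large item of weight $1-k^{-1/3}>\pi$. Then $v\leq\theta+k^{-1/2}$. By \eqref{key}, the weight is at most $2-k^{-1/3}+O(k^{-1/2})$.

\smallskip\noindent{\bf Case 3.} The bin has a large item of weight $\pi$, or no large item. Let $b=\frac12$ in the first case and $b=1$ in the second, so $v\leq b$. Since $q\alpha\leq1-\pi+O(1/k)$, the weight is at most $2-(b-v+\Delta)+O(1/k)$. It suffices to show that $k(b-v+\Delta)$ tends to infinity, uniformly over all such bins.

Let $n$ be the number of medium items in the bin, and let $S=\sum_{\rm medium}\frac1{h+1}$. Then $S<b$. Let $\sigma=\frac\eps3k^{-3/4}$. A coarse item has $s\geq\sigma x$, and the other tiny items have total size at most $3k^{-1/2}$. Therefore
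\[
b-v+\Delta\geq\max\Big\{\frac{\eps n}{2k},\ \sigma(b-S-3k^{-1/2})\Big\}.
\]
Fix any $n_0$. If $n\geq n_0$, the first term is at least $\eps n_0/(2k)$. If $n<n_0$, then Claim~\ref{gap} bounds $b-S$ from below by a positive number depending only on $n_0$, and the second term is $\Omega(k^{-3/4})$. As $n_0$ is arbitrary, this completes Case 3.

\smallskip
Now let the input be special. In Case 1 the bin has no high or medium items, so the bound is unchanged. In Case 2 we have $v\leq2^I\theta<1/k$. The bin has no medium items and at most $2^I$ high items, so the bound grows by $O(1/k)$.

In Case 3, a large item weighs $O(1/k)$, and a tiny item weighs at most $(2-2\eps)/k$. Since $\mu_h(\pi)\leq\frac1h+\frac\pi{h+1}$, a medium item of size $x$ weighs at most $\frac{2-2\eps}k+(\frac32\eps+O(1/k))x$. The total is at most $2-\eps/2+O(1/k)$.
\end{proof}

\subsection{The bins of the algorithm}
We first redistribute the weight of the medium items.

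\begin{lemma}\label{redis}
Up to a bounded error, the weight of the medium items and of the dust in blocks suffices to give $1$ to every block and every bin of Procedure M, and $\pi$ to every medium guest. If the input is regular, it suffices in addition to give $(1-\pi)\max\{\frac x2,\frac1{\delta(k+2)}\}$ to every red item of size $x$ in a spare bin.
\end{lemma}
\begin{proof}
With a bounded error, we may assign $\mu_h(\pi)$ to every item of Procedure M, and the expression in square brackets to every main item. The former pays for the bins and guests of Procedure M.

Let the input be regular. The terms $\frac{1+\pi}{j+1}$ of the main items outside spare bins pay for all blocks and all remaining medium guests. If $\varphi_j>0$, divide the terms $\frac{1-\pi}k$ of all main items of shifted type $j$ among the red ones. Each receives at least $\frac{1-\pi}{k\varphi_j}=\frac{1-\pi}{k-2j}$. So a red item in a spare bin has at least $(1-\pi)(\frac1{j+1}+\frac1{k-2j})$. We have $\frac1{j+1}\geq\frac x2$, and by the Cauchy--Schwarz inequality,
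\[
\frac2{2j+2}+\frac1{k-2j}\geq\frac{(\sqrt2+1)^2}{k+2}=\frac1{\delta(k+2)}.
\]

Let the input be special. The terms $\frac\pi{j+1}$ pay for the guests. Take a spare bin that is available at termination, and let $t$ be the time at which it was opened. Step 2 did not apply at time $t$, so every block that was complete then has $k$ items. Each of these items has at least $1/k$ left, which pays for the block. Only a bounded number of blocks were incomplete at time $t$.

After time $t$, all red items go to spare bins. If $n_j$ main items of shifted type $j$ arrive after $t$, then at most $2jn_j/k+1$ of them are not red. They open at most $2n_j/k$ blocks, plus a bounded number, and their terms $2/k$ pay for these blocks.
\end{proof}

From now on we use the redistributed weights. Every guest carries at least $\pi$. It carries $1$ if $\rho\leq\theta$, and at least $1-k^{-1/3}$ if $\rho\leq\rho^*$. For medium guests, this holds because $\rho\geq\frac12$ and $\pi\geq\min\{1,\theta/(1-\theta)\}$.

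Consequently, every usable waiting bin has weight at least $1$. A bin that stopped waiting in Step 1 has weight at least $\pi+(k-1)\alpha\geq1$. It remains to consider the rounds. The \emph{surplus} of a bin is its weight minus $1$, so it is at least $-1$.

\begin{lemma}\label{own}
Every finished round of a class has nonnegative total surplus.
\end{lemma}
\begin{proof}
The round has fewer than $K$ probes, apart from the additional probes of a coarse class. If the input is special and the class is high, then each host has surplus at least $\frac12$, which suffices. In all other cases, the tiny items of a host weigh $(k-1)\alpha+(1+\pi)y+(k-1)(e-s)$.

Assume that $y\leq\theta$. By Lemma~\ref{thr}(a), every host has a guest, so its surplus is at least $K/k+y-ks$. The hosts have total surplus at least $IK$, and at least $IK+Ik^{1/2}$ if the class is coarse. This pays for all probes.

Assume that $y>\theta$, and let $z=y/\theta$. By \eqref{key}, the total surplus of the hosts is at least
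\begin{equation}\label{hosts}
-I+Ik(y-\theta)+3\min\{z,2^I\}-Ik^2s,
\end{equation}
where $Ik^2s$ equals $k^{1/4}/3$ for a coarse class and $0$ otherwise. If $y>\theta+k^{-1/2}$, then \eqref{hosts} is $\Omega(k^{1/2})$, which pays for all probes. So let $y\leq\theta+k^{-1/2}$. A coarse class then has $z\leq2$. If $z>2^I$, the class is not coarse, and \eqref{hosts} is at least $3\cdot2^I-I\geq K$.

We are left with the case $\theta<y\leq\rho^*$. Consider a probe of order $i$ with $2^i\geq z$. By Lemma~\ref{thr}(a) it has a guest. This guest has $\rho<y\leq\rho^*$, so it carries $1-o(1)$.

The probe also has at least $m_i$ tiny items, and each weighs at least $(1-o(1))/k$. For items of the class, this follows from \eqref{key}. If the probe has items packed in Step 1, then it was a usable waiting bin with $\rho<1/k$. In that case $\theta<y\leq2^I\rho=O(1/k)$, so $\pi=O(1/k)$ and $\alpha=(1+o(1))/k$. Hence the surplus of the probe is at least $2^{-i}-o(1)$.

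At least $I-\log_2z$ orders satisfy $2^i\geq z$, and the $2^i$ probes of each such order contribute at least $1-o(1)$ together. The other orders have fewer than $2z$ probes in total. For a coarse class, the additional probes contribute at least $(\frac12-o(1))k^{1/4}$, which covers the last term of \eqref{hosts}. The total surplus is therefore at least
\[
-I+3z+(I-\log_2z)-2z-o(1)=z-\log_2z-o(1)>0,
\]
because $z-\log_2z>\frac12$ for all $z\geq1$.
\end{proof}

\begin{lemma}\label{mixed}
Every mixed round that was not discarded has nonnegative total surplus.
\end{lemma}
\begin{proof}
If $\theta\geq\tau$, then every dust item has level below $\theta$. By Lemma~\ref{thr}(b), every host has a guest, and so it has surplus at least $K/k$. As $PK/k\geq1$, the hosts pay for the spare bin.

Let $\theta<\tau$. Count only $\alpha$ for each dust item, and nothing for the other items. Each host then has surplus $-c'/k-O(k^{-3})$, and the spare bin has surplus at least $-A/k\geq-\delta P/k$. Since $c'+\delta=1-3\eps$, it suffices to find further weight of at least $(1-2\eps-o(1))P/k$.

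Suppose that the input is special. By Lemma~\ref{thr}(b) and the choice of discarded rounds, each of the $P$ hosts has a guest or a high item. A guest carries at least $\pi\geq1/k$. A high item has further weight $(2-2\eps)/k-\alpha=(1-2\eps-o(1))/k$.

Suppose that the input is regular. The spare bin is not available, so it has $A$ red items, or red items of total size above $\frac14$. By Lemma~\ref{redis}, they carry at least $(1-\pi)\min\{\frac A{\delta(k+2)},\frac18\}$. This equals $(1-o(1))P/k$, because $P/k$ tends to $\eps/\delta<\frac18$.
\end{proof}

By Lemmas~\ref{redis}--\ref{mixed}, the number of bins that were not discarded is at most the total weight plus a bounded amount. By Lemma~\ref{opt} and the bound on discarded bins, the asymptotic competitive ratio of the algorithm is at most $2-(c-6\eps-o(1))/k$. Since $\eps$ can be arbitrarily small, Theorem~\ref{lower} gives our main result.

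\begin{theorem}\label{main}
$\displaystyle\lim_{k\to\infty}k(2-R_k)=2\sqrt2-2$.
\end{theorem}

Theorems~\ref{every} and~\ref{main} together determine the order of $2-R_k$ over the whole range.

\begin{corollary}
There are constants $c_1,c_2>0$ such that $2-c_1/k\leq R_k\leq2-c_2/k$ for all $k\geq3$.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{BCKK} L. Babel, B. Chen, H. Kellerer, and V. Kotov. Algorithms for on-line bin-packing problems with cardinality constraints. \emph{Discrete Applied Mathematics}, 143:238--251, 2004.
\bibitem{AH} J. Balogh, J. B\'ek\'esi, G. D\'osa, L. Epstein, and A. Levin. A new and improved algorithm for online bin packing. In \emph{Proc. ESA}, 2018.
\bibitem{classic} J. Balogh, J. B\'ek\'esi, G. D\'osa, L. Epstein, and A. Levin. A new lower bound for classic online bin packing. arXiv:1807.05554, 2018.
\bibitem{resolved} J. Balogh, J. B\'ek\'esi, G. D\'osa, L. Epstein, and A. Levin. Online bin packing with cardinality constraints resolved. \emph{Journal of Computer and System Sciences}, 112:34--49, 2020. arXiv:1608.06415.
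\bibitem{more} J. Balogh, J. B\'ek\'esi, G. D\'osa, L. Epstein, and A. Levin. More on online cardinality constrained bin packing with small cardinality bounds. \emph{Theoretical Computer Science}, 1068:115774, 2026.
\bibitem{BDE} J. B\'ek\'esi, G. D\'osa, and L. Epstein. Bounds for online bin packing with cardinality constraints. \emph{Information and Computation}, 249:190--204, 2016.
\bibitem{DE} G. D\'osa and L. Epstein. Online bin packing with cardinality constraints revisited. arXiv:1404.1056, 2014.
\bibitem{E} L. Epstein. Online bin packing with cardinality constraints. \emph{SIAM Journal on Discrete Mathematics}, 20:1015--1030, 2006.
\bibitem{KSS} K. L. Krause, V. Y. Shen, and H. D. Schwetman. Analysis of several task-scheduling algorithms for a model of multiprogramming computer systems. \emph{Journal of the ACM}, 22:522--550, 1975.
\bibitem{LL} C. C. Lee and D. T. Lee. A simple on-line bin-packing algorithm. \emph{Journal of the ACM}, 32:562--572, 1985.
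\bibitem{RBLL} P. Ramanan, D. J. Brown, C. C. Lee, and D. T. Lee. On-line bin packing in linear time. \emph{Journal of Algorithms}, 10:305--326, 1989.
\bibitem{S} S. S. Seiden. On the online bin packing problem. \emph{Journal of the ACM}, 49:640--671, 2002.
\end{thebibliography}
\end{document}
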